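\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\frac12}
\newcommand{\qu}{\frac14}

\begin{document}

\title{Discrete holomorphicity and the square of the Ising transfer matrix}
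\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hongler, Kyt\"ol\"a and Zahabi
that the Ising transfer matrix of a strip is, up to a constant and a
change of basis, the exterior algebra extension of the contracting
part of the s-holomorphic propagator. The proof is the same at all
temperatures and also determines the constant.

We factor the propagator into $2\times2$ blocks, and show that in an
explicit basis two copies of the transfer matrix act as the exterior
algebra extension of the whole propagator. The theorem follows by
taking square roots of traces. No Clifford algebra, polarization or
vacuum vector is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two linear maps are naturally attached to the Ising model in a strip
of width $n$. The transfer matrix \cite{KW,Ons} adds a row of spins,
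and acts in dimension $2^n$ once one boundary spin is fixed. The
s-holomorphic propagator continues a discrete holomorphic function by
one row, and acts in dimension $2n$.

Hongler, Kyt\"ol\"a and Zahabi \cite{HKZ} proved that the small map
determines the large one up to similarity and a constant factor. Their
argument goes through Kaufman's spinor method \cite{Kau}, in which the
state space is analyzed as a representation of a Clifford algebra.

In this paper we prove their theorem by comparing the propagator with
\emph{two} copies of the transfer matrix. For two copies the relation
is a local identity, which can be checked on basis vectors. Positivity
then allows us to return to one copy.

\subsection{Ising model}

A configuration of the Ising model on a finite subgraph of
$\mathbb{Z}^2$ gives each vertex $v$ a spin $\mathbf{s}_v=\pm1$. Its
weight is $\exp(\beta\sum_{v\sim w}\mathbf{s}_v\mathbf{s}_w)$, where
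$\beta>0$ is the inverse temperature. The dual inverse temperature
$\beta^*$ is defined by $e^{-2\beta^*}=\tanh\beta$, and the critical
point $\beta_c=\half\ln(1+\sqrt2)$ is the solution of $\beta=\beta^*$.

Throughout the paper, $\beta>0$ and the width $n\geq1$ are arbitrary.
We write
\[
\bI=\{0,1,\dots,n\},\qquad
\bI^\circ=\{1,\dots,n-1\},\qquad
\bI^*=\{\tfrac12,\tfrac32,\dots,n-\tfrac12\}
\]
for the vertices, interior vertices and edges of a row. Edges are named
by their midpoints.

\subsection{Transfer matrix and discrete holomorphicity}

We first describe the two maps to be compared, with the conventions of
\cite{HKZ}.

\subsubsection{The transfer matrix}

Let $\sS$ be the complex vector space with orthonormal basis
$\be_\sigma$, $\sigma\in\{\pm1\}^{\bI}$. The transfer matrix is
$V=(V^{\mathrm h})^{\half}V^{\mathrm v}(V^{\mathrm h})^{\half}$, where
\[
V^{\mathrm h}\be_\sigma
=\exp\Big(\beta\sum_{k\in\bI^*}\sigma_{k-\half}\sigma_{k+\half}\Big)\be_\sigma,
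\qquad
V^{\mathrm v}\be_\sigma
=\sum_{\sigma':\ \sigma'_0=\sigma_0,\ \sigma'_n=\sigma_n}
\exp\Big(\beta\sum_{j\in\bI}\sigma_j\sigma'_j\Big)\be_{\sigma'}.
\]
It preserves the $2^n$-dimensional subspace
$\sS_+=\operatorname{span}\{\be_\sigma:\sigma_n=1\}$, and $V_+$ denotes
its restriction to $\sS_+$. The classical diagonalizations of such
matrices by free fermions can be found in \cite{Kau,SML,AM,Pal}.

\subsubsection{The propagator}

S-holomorphicity is the form of the Cauchy--Riemann equations behind
the proofs of conformal invariance in \cite{Smi,CS}. It has a massive
version for every $\beta$, which we recall in
Section~\ref{sub:equations}. A function $f:\bI^*\to\bC$, placed on the
bottom side of $[0,n]\times[0,1]$, extends in exactly one way to a
massive s-holomorphic function with Riemann boundary values on the two
vertical sides (Lemma~\ref{lem:P}). The restriction of the extension
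to the top side is denoted by $P_\beta f$. The propagator $P_\beta$ is
a real-linear operator on $\bC^{\bI^*}\cong\bR^{2n}$, and we write
$P_\beta^{\bC}$ for its complexification.

\subsection{Main results}

For an operator $M$ on a finite-dimensional space $Y$, let $\Gamma(M)$
be the operator on the exterior algebra $\bigwedge Y$ given by
$y_1\wedge\dots\wedge y_r\mapsto My_1\wedge\dots\wedge My_r$. Set
\[
\kappa=e^{2\beta}(2\sinh2\beta)^{(n-1)/2}.
\]

\subsubsection{Propagator and transfer matrix}

\begin{prop*}[Proposition~\ref{prop:spec} in Section~\ref{sub:spec}]
The propagator $P_\beta$ is symmetric. Its eigenvalues are
$\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$, with
$\lambda_1>\dots>\lambda_n>1$.
\end{prop*}

Let $W_\circ$ be the span of the eigenvectors of $P_\beta^{\bC}$ with
eigenvalue smaller than $1$, and let $P_\circ$ be the restriction of
$P_\beta^{\bC}$ to $W_\circ$.

\begin{thm*}[Theorem~\ref{thm:main} in Section~\ref{sub:root}]
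For all $\beta>0$ and $n\geq1$, some linear isomorphism
$\rho:\sS_+\to\bigwedge W_\circ$ satisfies
\[
\rho\,V_+\,\rho^{-1}=\Lambda_0\,\Gamma(P_\circ),
\qquad\text{where }\Lambda_0=\kappa\sqrt{\lambda_1\cdots\lambda_n}.
\]
\end{thm*}

These two statements are Proposition~7 and Theorem~18 of \cite{HKZ},
where the constant $\Lambda_0$ is left unspecified.

\subsubsection{Two copies of the transfer matrix}

The theorem is the square root of the following fact, in which no
spectral subspace appears.

\begin{prop*}[Proposition~\ref{prop:square} in Section~\ref{sub:square}]
The operator $V_+\otimes V_+$ is similar to
$\kappa^2\,\Gamma(P_\beta^{\bC})$, by a change of basis which is
explicit.
\end{prop*}

\subsubsection{Fermion operators}

The proof of the theorem is complete at the end of
Section~\ref{sec:V}, and does not mention fermion operators. In
Section~\ref{sec:fermions} we add that the same factorizations give,
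in a few lines each, two further results of \cite{HKZ}: the induced
rotation of $V$ is the propagator, and the fermion operators are
s-holomorphic. We do not revisit the results of \cite{HKZ} on
parafermionic observables and Cauchy data spaces.

\subsubsection{Comparison with earlier work}

The proof in \cite{HKZ} has three stages. The entries of $P_\beta$ are
listed and its spectrum is studied, using a deformation to $\beta_c$
and two recursions. Next, conjugation by $V$ is computed on Clifford
generators, with formulas from \cite{Pal}, and matched with those
entries. Finally the generators are polarized, $\sS_+$ is identified
with a Fock representation, and its vacuum is identified with the
leading eigenvector. The later treatment at $\beta_c$ in
\cite{AKPR,AKP} uses explicit eigenfunctions and Clifford algebra
valued one-forms.

Here the first stage becomes a $2\times2$ computation and a parity
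count. The other two are replaced by the single identity
\eqref{eq:flip} and a comparison of traces. Apart from elementary
linear algebra, no result is quoted. What we give up is the description
of the eigenvectors of $V_+$ by creation operators, which is not part
of the statement: our $\rho$ is obtained by matching eigenbases.

The ingredients have a history. Encoding an s-holomorphic function by
real numbers at corners is standard \cite{Mer,CS,CCK}, and tridiagonal
matrices are familiar from the open strip, see e.g.\ \cite{Huc}. The
basis of Section~\ref{sub:square} is a one-row form of the known map
from two Ising models to the free-fermion six-vertex model
\cite{Weg,Dub,BdT}. In Hamiltonian language, this is the splitting of
the XY chain into two Ising chains \cite{PS,IJR}. It reflects the fact
that the square of the spin representation is the exterior algebra
\cite{BW}, and the idea of computing a squared partition function as a
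determinant goes back to \cite{KacW}. Our contribution is to observe
that the one-particle matrix of the doubled model is exactly $P_\beta$
in corner coordinates, and that this suffices to prove the theorem.

\section{S-holomorphicity and the propagator}\label{sec:P}

In this section we write $P_\beta$ as a product of three block diagonal
matrices and read off its spectral properties.

\subsection{Equations and boundary values}\label{sub:equations}

Set $\zeta=e^{\ii\pi/4}$ and
$\nu=\zeta^{-3}\,\frac{e^{-2\beta}+\ii}{e^{-2\beta}-\ii}$.

\begin{defn}[{\cite[Definitions 2 and 3]{HKZ}}]
A complex function $F$ on the edges of a rectangle
$[0,n]\times[0,m]$ is \emph{massive s-holomorphic} if, whenever
$E,N,W,S$ are the east, north, west and south edges of a face,
\begin{equation}\label{eq:shol}
\begin{aligned}
F(N)+\nu^{-1}\zeta\,\overline{F(N)}&=\nu^{-1}F(E)+\zeta\,\overline{F(E)},\\
F(N)+\nu\zeta^{-1}\,\overline{F(N)}&=\nu F(W)+\zeta^{-1}\,\overline{F(W)},\\
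F(S)+\nu\zeta^{3}\,\overline{F(S)}&=\nu F(E)+\zeta^{3}\,\overline{F(E)},\\
F(S)+\nu^{-1}\zeta^{-3}\,\overline{F(S)}&=\nu^{-1}F(W)+\zeta^{-3}\,\overline{F(W)}.
\end{aligned}
\end{equation}
It has \emph{Riemann boundary values} on the vertical sides if it is a
real multiple of $\tau_{\mathrm{cw}}^{-1/2}$ there, where
$\tau_{\mathrm{cw}}$ is the clockwise tangent. That is,
$F\in\zeta^{-1}\bR$ on the left side and $F\in\zeta\bR$ on the
right.\footnote{The sentence after Definition~3 in \cite{HKZ} lists the
two sides in the opposite order. We follow the definition itself, as do
Proposition~7 and Theorem~19 there.}
\end{defn}

At $\beta=\beta_c$ we have $\nu=1$, and \eqref{eq:shol} is ordinary
s-holomorphicity. For any $\beta$, define acute angles by
$\tan\theta=e^{-2\beta}$ and $\tan\theta^*=e^{-2\beta^*}$. Since
$\tanh\beta=\tan(\frac\pi4-\theta)$, we have
\[
\zeta=e^{\ii(\theta^*+\theta)},\qquad
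\nu=\zeta^{-3}e^{\ii(\pi-2\theta)}=e^{\ii(\theta^*-\theta)}.
\]
Write $F=x+\ii y$ and multiply the four equations \eqref{eq:shol} by
$\half e^{-\ii\theta}$, $\half e^{\ii\theta}$,
$-\frac\ii2 e^{\ii\theta}$ and $\frac\ii2 e^{-\ii\theta}$ respectively.
Using $\zeta^4=-1$, they become
\begin{equation}\label{eq:real}
\begin{aligned}
x_N\cos\theta\pm y_N\sin\theta&=x_{e}\cos\theta^*\pm y_{e}\sin\theta^*,\\
x_S\sin\theta\pm y_S\cos\theta&=x_{e}\sin\theta^*\pm y_{e}\cos\theta^*,
\end{aligned}
\end{equation}
where $e=E$ for the upper signs and $e=W$ for the lower signs. The
boundary conditions read $y=-x$ on the left and $y=x$ on the right.

\subsection{Factorization of the propagator}\label{sub:factor}

There is one equation in \eqref{eq:real} for each corner of a face. We
label the left and right corners of the face above $k\in\bI^*$ by
$k-\qu$ and $k+\qu$, and put
\[
\bK=\{k\pm\tfrac14:k\in\bI^*\},\qquad \bU=\bI^*\cup\bI^\circ.
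\]
Thus $|\bK|=2n$, and the pairs of consecutive elements of $\bK$ are the
pairs $u\pm\qu$ with $u\in\bU$. Let $(\delta_c)_{c\in\bK}$ be the
standard basis of $\bR^{\bK}$. For $u\in\bU$, let $X_u$ be the matrix
that exchanges $\delta_{u-\qu}$ and $\delta_{u+\qu}$ and kills the other
basis vectors. Then $e^{tX_u}$ multiplies the sum of the two coordinates
$u\pm\qu$ by $e^t$ and their difference by $e^{-t}$, and fixes the other
coordinates.

For any family $M=(M_u)_{u\in\bU}$ of operators on a common space, set
\begin{equation}\label{eq:T}
\sT(M)=\exp\Big(-\frac\beta2\sum_{k\in\bI^*}M_k\Big)
\exp\Big(\beta^*\sum_{j\in\bI^\circ}M_j\Big)
\exp\Big(-\frac\beta2\sum_{k\in\bI^*}M_k\Big).
\end{equation}
If the $M_u$ are real symmetric matrices, then $\sT(M)$ is symmetric
and positive definite. We abbreviate
\[
T=\sT(2X)=HGH,\qquad
H=\exp\Big(-\beta\sum_{k\in\bI^*}X_k\Big),\qquad
G=\exp\Big(2\beta^*\sum_{j\in\bI^\circ}X_j\Big).
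\]
The matrix $H$ is block diagonal, with $2\times2$ blocks on the pairs
$k\pm\qu$. The matrix $G$ has $2\times2$ blocks on the pairs $j\pm\qu$,
and fixes the first and last coordinates. Finally, define
$\Theta:\bC^{\bI^*}\to\bR^{\bK}$, a nonzero multiple of an orthogonal
map, by
\[
(\Theta f)_{k\pm\qu}=\sqrt{\sin\theta\cos\theta}\,
\big(\operatorname{Re}f(k)\pm\operatorname{Im}f(k)\big).
\]

\begin{lem}\label{lem:P}
Place $f,f':\bI^*\to\bC$ on the bottom and top sides of
$[0,n]\times[0,1]$. They extend to a massive s-holomorphic function
with Riemann boundary values on the vertical sides if and only if
$\Theta f'=T\Theta f$, and the extension is then unique. Hence
$P_\beta$ is well defined and $P_\beta=\Theta^{-1}T\Theta$.
\end{lem}

\begin{proof}
Since $e^{-\beta}=\sqrt{\tan\theta}$, the left-hand sides of
\eqref{eq:real} are the coordinates $k\pm\qu$ of the vectors
$g'=H^{-1}\Theta f'$ and $g=H\Theta f$. If $x+\ii y$ is the unknown
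value on the vertical edge above $j\in\bI$, the equations that involve
it are therefore
\[
g_{j\mp\qu}=x\sin\theta^*\pm y\cos\theta^*,\qquad
g'_{j\mp\qu}=x\cos\theta^*\pm y\sin\theta^*.
\]
For $j\in\bI^\circ$ the first two equations determine $x$ and $y$. The
other two then say that, in passing from $g$ to $g'$, the sum of the two
coordinates is multiplied by $\cot\theta^*=e^{2\beta^*}$ and their
difference by $e^{-2\beta^*}$. For $j=0$ and $j=n$ only one corner $c$
is present, and the boundary condition turns the equations into
$g_c=x(\sin\theta^*+\cos\theta^*)=g'_c$. So the system is solvable
exactly when $g'=Gg$, and its solution is unique.
\end{proof}

\subsection{Spectrum of the propagator}\label{sub:spec}

Let $\epsilon_{k\pm\qu}=\pm1$ for $k\in\bI^*$, and let $J$ be the
diagonal matrix with entries $\epsilon_c$. These signs alternate along
$\bK$, so $JX_uJ=-X_u$ for all $u$. By \eqref{eq:T},
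\begin{equation}\label{eq:J}
JTJ=T^{-1}.
\end{equation}

\begin{prop}\label{prop:spec}
The propagator $P_\beta$ is symmetric. Its eigenvalues are
$\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$, with
$\lambda_1>\dots>\lambda_n>1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:P} it suffices to treat $T$, which is symmetric and
positive definite. For $\lambda>0$ write
$T-\lambda=H(G-\lambda H^{-2})H$. The middle factor is tridiagonal, and
the entries next to its diagonal are $-\lambda\sinh2\beta$ and
$\sinh2\beta^*$, alternately. None of them vanishes, so a vector in its
kernel is determined by its first coordinate. Hence $T$ has $2n$
distinct eigenvalues. By \eqref{eq:J}, they are permuted by
$\lambda\mapsto\lambda^{-1}$. The eigenvalues other than $1$ thus come
in pairs, and since $2n$ is even, $1$ is not an eigenvalue.
\end{proof}

\section{Transfer matrix, tensor square and exterior algebra}\label{sec:V}

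In this section we show that $V$ also has the form \eqref{eq:T}. We then
compare the two families of operators, one index $u$ at a time.

\subsection{Factorization of the transfer matrix}

For a configuration of signs, a superscript $u$ means that the sign at
$u$ is reversed. Define real symmetric operators $(A_u)_{u\in\bU}$ on
$\sS$, all of which preserve $\sS_+$, by
\[
A_k\be_\sigma=-\sigma_{k-\half}\sigma_{k+\half}\,\be_\sigma
\quad(k\in\bI^*),\qquad
A_j\be_\sigma=\be_{\sigma^j}\quad(j\in\bI^\circ).
\]

\begin{lem}\label{lem:V}
We have $V=\kappa\,\sT(A)$. In particular, $V_+$ is symmetric and
positive definite.
\end{lem}

\begin{proof}
By definition, $V^{\mathrm h}=\exp(-\beta\sum_kA_k)$ and
$V^{\mathrm v}=e^{2\beta}\prod_{j\in\bI^\circ}(e^\beta+e^{-\beta}A_j)$.
The $A_j$ are commuting involutions, and
$e^\beta+e^{-\beta}A_j=\sqrt{2\sinh2\beta}\;e^{\beta^*A_j}$, as one sees
on the eigenspaces $A_j=\pm1$.
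\end{proof}

\subsection{The tensor square}\label{sub:square}

The space $\bigwedge\bC^{\bK}$ has the basis $\delta_D$, $D\subset\bK$,
where $\delta_D$ is the wedge product of the $\delta_c$, $c\in D$, in
increasing order. For a matrix $M$, let $\widehat M$ be its extension to
$\bigwedge\bC^{\bK}$ by the Leibniz rule, so that
$\Gamma(e^M)=e^{\widehat M}$. Since $u-\qu$ and $u+\qu$ are consecutive
in $\bK$, exchanging one for the other creates no sign:
\begin{equation}\label{eq:hop}
\widehat X_u\,\delta_D=
\begin{cases}
\delta_{D\triangle\{u-\qu,\,u+\qu\}}&\text{if exactly one of $u\pm\qu$ lies in $D$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:square}
There is an isomorphism $\sS_+\otimes\sS_+\cong\bigwedge\bC^{\bK}$ which
carries $A_u\otimes\id+\id\otimes A_u$ to $2\widehat X_u$ for every
$u\in\bU$. It carries $V_+\otimes V_+$ to $\kappa^2\,\Gamma(T)$.
\end{prop}

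\begin{proof}
We fix the product of the two spin configurations and take a Fourier
transform in the first one. Given $\eta\in\{\pm1\}^{\bI\cup\bI^*}$ with
$\eta_n=1$, let $\tau$ be its restriction to $\bI$, and set
\[
\mathbf b_\eta=\sum_{\sigma:\ \sigma_n=1}\chi_\eta(\sigma)\;
\be_\sigma\otimes\be_{\sigma\tau},
\qquad
\chi_\eta(\sigma)=\prod_{k\in\bI^*:\ \eta_k=-1}
\big(-\sigma_{k-\half}\sigma_{k+\half}\big),
\]
where $\sigma\tau$ is the pointwise product. The $n$ signs
$-\sigma_{k-\half}\sigma_{k+\half}$ are free coordinates on
$\{\sigma:\sigma_n=1\}$, so distinct monomials in them are orthogonal.
Vectors $\mathbf b_\eta$ with different $\tau$ have disjoint supports.
Hence the $4^n$ vectors $\mathbf b_\eta$ form an orthogonal basis of
$\sS_+\otimes\sS_+$. We claim that
\begin{equation}\label{eq:flip}
(A_u\otimes\id+\id\otimes A_u)\,\mathbf b_\eta
=\big(1+\eta_{u-\half}\eta_{u+\half}\big)\,\mathbf b_{\eta^u}.
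\end{equation}
\begin{itemize}
\item Let $u\in\bI^*$. Then $A_u\otimes\id$ multiplies
$\chi_\eta(\sigma)$ by $-\sigma_{u-\half}\sigma_{u+\half}$, which gives
$\mathbf b_{\eta^u}$. The operator $\id\otimes A_u$ does the same, with
the extra factor
$\tau_{u-\half}\tau_{u+\half}=\eta_{u-\half}\eta_{u+\half}$.
\item Let $u\in\bI^\circ$. Then $\id\otimes A_u$ replaces $\tau$ by
$\tau^u$, which gives $\mathbf b_{\eta^u}$. After the substitution
$\sigma\mapsto\sigma^u$ in the sum, $A_u\otimes\id$ does the same, with
the extra factor
$\chi_\eta(\sigma^u)/\chi_\eta(\sigma)=\eta_{u-\half}\eta_{u+\half}$.
\end{itemize}
This proves \eqref{eq:flip}. Now associate to $\eta$ the set
\[
D(\eta)=\{c\in\bK:\ \eta_{c-\qu}\,\eta_{c+\qu}=\epsilon_c\}.
\]
Every subset of $\bK$ arises from exactly one $\eta$, found from right
to left starting with $\eta_n=1$. Reversing $\eta_u$ changes the
membership of the two corners $u\pm\qu$ and of no other. Since
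$\epsilon_{u-\qu}=-\epsilon_{u+\qu}$, exactly one of these two corners
lies in $D(\eta)$ if and only if $\eta_{u-\half}=\eta_{u+\half}$.
Comparing \eqref{eq:flip} with \eqref{eq:hop}, we see that
$\mathbf b_\eta\mapsto\delta_{D(\eta)}$ is the required isomorphism.

For the last assertion, use
$e^M\otimes e^M=e^{M\otimes\id+\id\otimes M}$ and
$\Gamma(e^M)=e^{\widehat M}$ on each of the three factors in
\eqref{eq:T}. By Lemma~\ref{lem:V},
\[
V_+\otimes V_+=\kappa^2\,\sT(A\otimes\id+\id\otimes A)
\;\cong\;\kappa^2\,\sT(2\widehat X)=\kappa^2\,\Gamma(T).\qedhere
\]
\end{proof}

\subsection{The square root}\label{sub:root}

If $M$ is diagonalizable with eigenvalues $\mu_\alpha$, then wedge
products of its eigenvectors diagonalize $\Gamma(M)$. Consequently
$\tr\Gamma(M)^r=\prod_\alpha(1+\mu_\alpha^r)$ for every $r\geq1$.

\begin{thm}\label{thm:main}
Let $\Lambda_0=\kappa\sqrt{\lambda_1\cdots\lambda_n}$. Some linear
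isomorphism $\rho:\sS_+\to\bigwedge W_\circ$ satisfies
$\rho\,V_+\,\rho^{-1}=\Lambda_0\,\Gamma(P_\circ)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:P} and Propositions~\ref{prop:spec} and
\ref{prop:square}, for every integer $r\geq1$,
\[
(\tr V_+^r)^2
=\kappa^{2r}\prod_{\alpha=1}^n(1+\lambda_\alpha^r)(1+\lambda_\alpha^{-r})
=\Big(\Lambda_0^r\prod_{\alpha=1}^n(1+\lambda_\alpha^{-r})\Big)^2 .
\]
As $V_+$ is positive definite, $\tr V_+^r>0$, and therefore
$\tr V_+^r=\tr(\Lambda_0\Gamma(P_\circ))^r$. Both operators act in
dimension $2^n$, so by Newton's identities they have the same
characteristic polynomial. Both are diagonalizable, so they are similar.
\end{proof}

\section{Fermion operators}\label{sec:fermions}

This section is not used above. It recovers Theorems~10 and 19 of
\cite{HKZ} from Lemmas~\ref{lem:P} and \ref{lem:V}.

\subsection{Induced rotation}

Let $\hat\sigma_j$ be multiplication by $\sigma_j$ on $\sS$, and for
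$k\in\bI^*$ let $R_k$ reverse all spins to the left of $k$. Set
\[
\gamma_{k\pm\qu}=R_k\,\hat\sigma_{k\pm\half},\qquad
\gamma(z)=\sum_{c\in\bK}z_c\gamma_c\quad(z\in\bC^{\bK}).
\]
The generators of \cite{Kau,HKZ} are $p_k=\gamma_{k+\qu}$ and
$q_k=\ii\gamma_{k-\qu}$. They are linearly independent, since different
values of $k$ give matrices with disjoint supports and
$\hat\sigma_{k-\half}$, $\hat\sigma_{k+\half}$ are not proportional.
Denote their span by $\sW$.

\begin{thm}\label{thm:rot}
For all $z\in\bC^{\bK}$ we have $V\gamma(z)V^{-1}=\gamma(Tz)$. Hence
conjugation by $V$ on $\sW$ is similar to $P_\beta^{\bC}$.
\end{thm}

\begin{proof}
For $k\in\bI^*$, the operator
$A_k=-\hat\sigma_{k-\half}\hat\sigma_{k+\half}$ anticommutes with $R_k$
and commutes with every other $R$ and every $\hat\sigma$. For
$j\in\bI^\circ$, the operator $A_j=R_{j-\half}R_{j+\half}$ anticommutes
with $\hat\sigma_j$ and commutes with every other $\hat\sigma$ and every
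$R$. In both cases $A_u$ anticommutes with $\gamma_{u\pm\qu}$, commutes
with the remaining $\gamma_c$, and satisfies
$A_u\gamma_{u\pm\qu}=\gamma_{u\mp\qu}$. Thus
$[A_u,\gamma(z)]=\gamma(2X_uz)$. Exponentiating, conjugation by
$\sT(A)$ acts on $z$ as $\sT(2X)=T$.
\end{proof}

\subsection{S-holomorphicity of the fermions}

Put $\psi_k=\frac{\ii}{\sqrt2}(p_k+q_k)$ and
$\bar\psi_k=\frac1{\sqrt2}(p_k-q_k)$. On the horizontal edges of
$[0,n]\times[0,m]$, define $\psi(k+\ii t)=V^{-t}\psi_kV^t$ and
$\bar\psi(k+\ii t)=V^{-t}\bar\psi_kV^t$.

\begin{thm}
The pair $(\psi,\bar\psi)$ has exactly one extension to the vertical
edges that satisfies \eqref{eq:shol} with $(\psi,\bar\psi)$ in place of
$(F,\overline F)$, together with $\psi+\ii\bar\psi=0$ on the left side
and $\psi-\ii\bar\psi=0$ on the right side.
\end{thm}

\begin{proof}
Write $\psi=x+\ii y$ and $\bar\psi=x-\ii y$ with operator-valued $x,y$.
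The conditions become \eqref{eq:real}, with $y=-x$ on the left and $y=x$
on the right. The proof of Lemma~\ref{lem:P} applies verbatim to
vector-valued $x,y$. So it remains to check that the corner coordinates
$x\pm y$ of consecutive rows are related by $T$. In row $0$ the
definitions give $x_k\pm y_k=\pm\zeta\gamma_{k\pm\qu}$, so the
coordinate at $c$ is $\zeta\epsilon_c\gamma_c$. By
Theorem~\ref{thm:rot}, equation \eqref{eq:J} and the symmetry of $T$,
\[
V^{-1}(\epsilon_c\gamma_c)V=\gamma(T^{-1}J\delta_c)=\gamma(JT\delta_c)
=\sum_{d\in\bK}T_{cd}\,\epsilon_d\gamma_d .
\]
This is the relation between rows $0$ and $1$. Conjugation by powers of
$V$ gives it for the other rows.
\end{proof}

\end{document}
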